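# A short proof of Rejeb's prepotential formula for Hurwitz–Frobenius manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rejeb gave a closed formula for the prepotential of the Frobenius structure that a quasi-homogeneous differential defines on a Hurwitz space. We prove the formula, and construct the structure, from the basic properties of the canonical bidifferential. Dilating the covering map gives the homogeneity of the periods, and translating it gives their Gram matrix. Flatness is then linear algebra, and the prepotential comes from two applications of Cartan's formula.

## 1. Known results and what is new

Dubrovin [D, Lecture 5] attached a Frobenius manifold to each primary differential on a Hurwitz space. He found its flat coordinates and expressed its prepotential through a bilinear pairing of multivalued differentials. Kokotov–Korotkin [KK] and Shramchenko [S1, S2] described the metrics and the primary differentials by the canonical bidifferential.

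Rejeb [R, Theorem 4.1] extended the construction to quasi-homogeneous differentials, for which the unit need not be flat. He proved a closed formula for the prepotential and showed that its Hessian does not depend on the differential. This is the theorem reproved here.

There are two other approaches to the underlying structures.

- Generalized Legendre transformations [SS, LQZ] produce structures with non-flat unit and a common Hessian from a given Frobenius manifold. On Hurwitz spaces they need Dubrovin's construction as input.
- Ma [M], building on Romano [Ro], constructs such structures, their hierarchies and their open extensions by a calculus of Cauchy kernels. The closed formula is not among his main theorems.

I know of no proof of the full theorem other than Rejeb's.

**What is new is the proof.** It covers every genus and ramification profile and uses no result of [R] or of the theory of Frobenius manifolds. The two proofs compare as follows.

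| Fact needed | Proof in [R] | Proof here |
|---|---|---|
| Homogeneity of the periods | Explicit principal values, exchange of integrations, residue computations in five cases (Theorems 3.3, 3.6, Propositions 3.5, 4.5, Appendix 2) | One dilation (Step 2) |
| Gram matrix | Theta functions, jumps of multivalued differentials, integration around the fundamental polygon (Proposition 3.4, Theorem 3.4) | One translation (Step 3) |
| Flatness and flat coordinates | Christoffel symbols, curvature tensor, equations for flat functions (§§3.1–3.2, Appendix 1) | Inverting a square matrix (Step 4) |
| The formula | Direct differentiation (Proposition 4.8) | Cartan's formula (Step 5) |

The main point is Step 3. It finds the Gram matrix without evaluating any sum of residues over the ramification points, and a degree count removes every pairing that would require the jumps of a multivalued differential. Since it comes before flatness, no curvature computation is needed.

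The two flows are familiar tools. Translation is applied to rotation coefficients in [KK] (see [S2, Proposition 1]), and dilation to flat coordinates in [S1, §5.4]. Rejeb applies both to values at the ramification points [R, Theorem 3.1]. He also notes the identity $G_{AB}=eT_{AB}$ of Step 3, but evaluates it by residues. Step 5 is a compact form of his two-stage integration.

## 2. Setting and statement

### The Hurwitz space

Let $X$ be a compact Riemann surface of genus $g$. Let $\lambda$ be a meromorphic function on $X$ with poles $\infty^0,\dots,\infty^m$ of orders $p_0,\dots,p_m$ (in [R], $p_i=n_i+1$). Assume that the zeros $P_1,\dots,P_N$ of $\mathrm d\lambda$ are simple and that the values $\lambda_j=\lambda(P_j)$ are distinct. These values are local coordinates on the Hurwitz space, and
$$N=2g+2m+\sum_{i=0}^m(p_i-1).$$
We work on a small polydisc $U$ in this space and put
$$\partial_j=\partial/\partial\lambda_j,\qquad \partial_j\circ\partial_k=\delta_{jk}\partial_j,\qquad e=\sum_j\partial_j,\qquad E=\sum_j\lambda_j\partial_j .$$

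Fix local parameters $x_j=\sqrt{\lambda-\lambda_j}$ at $P_j$ and $z_i=\lambda^{-1/p_i}$ at $\infty^i$, and branches of $\log z_i$. For a differential $\chi$, write $\chi(P_j)=(\chi/\mathrm dx_j)(P_j)$.

As in [R], represent a canonical homology basis by loops $a_k,b_k$ based at a zero $P_0$ of $\lambda$. They cut $X$ into a polygon. Choose paths $\gamma_i$ from $\infty^0$ to $\infty^i$ inside it. All contours avoid the $P_j$, meet zeros and poles of $\lambda$ only at their ends, and have fixed $\lambda$-projection over $U$. We assume for now that all $\lambda_j\neq0$, and remove this assumption at the end of §3.

### The bidifferential

We use the following classical facts [F]. There is a unique symmetric bidifferential $W(P,Q)$ with zero $a$-periods, holomorphic off the diagonal, and of the form
$$W=\big((z-w)^{-2}+\text{holomorphic}\big)\,\mathrm dz\,\mathrm dw$$
near the diagonal. It depends only on the surface and its homology basis, and varies holomorphically with them. The differential $\frac1{2\pi\mathrm i}\oint_{b_k}W(P,\cdot)$ is holomorphic, with $a_l$-period $\delta_{kl}$.

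### Periods and primary differentials

Define $N$ operations $t^A$ on differentials, with degrees $d_A$ and an involution $A\mapsto A'$.

| $t^A(\chi)$ | Range | $d_A$ | $t^{A'}$ |
|---|---|---|---|
| $t^{i,\alpha}=\frac{\sqrt{p_i}}{\alpha}\operatorname{res}_{\infty^i}\lambda^{\alpha/p_i}\chi$ | $0\le i\le m$, $0<\alpha<p_i$ | $\alpha/p_i$ | $t^{i,p_i-\alpha}$ |
| $v^i=\operatorname{res}_{\infty^i}\lambda\chi$ | $1\le i\le m$ | $1$ | $s^i$ |
| $s^i=\mathrm{p.v.}\int_{\gamma_i}\chi$ | $1\le i\le m$ | $0$ | $v^i$ |
| $u^k=\oint_{a_k}\lambda\chi$ | $1\le k\le g$ | $1$ | $\rho^k$ |
| $\rho^k=\frac1{2\pi\mathrm i}\oint_{b_k}\chi$ | $1\le k\le g$ | $0$ | $u^k$ |

Thus $d_A+d_{A'}=1$. For the principal value, expand a primitive of $\chi$ at each end of $\gamma_i$ in powers and the logarithm of the local parameter, and take the difference of the constant terms.

The *primary differentials* are $\phi_A(P)=t^A(W(P,\cdot))$. The local form and the periods of $W$ give the following.

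- **(P1)** $\phi_{t^{i,\beta}}$ has zero $a$-periods and one pole, with principal part $\sqrt{p_i}\,z_i^{-\beta-1}\mathrm dz_i$.
- **(P2)** $\phi_{s^i}$ has zero $a$-periods and two simple poles, with residue $1$ at $\infty^i$ and $-1$ at $\infty^0$.
- **(P3)** $\phi_{\rho^k}$ is holomorphic, with $a_l$-period $\delta_{kl}$.

Here we used $\operatorname{res}_{w=0}w^{-\beta}(z-w)^{-2}\mathrm dw=\beta z^{-\beta-1}$ and $\int(z-w)^{-2}\mathrm dw=(z-w)^{-1}$. The remaining differentials have no residues at the poles of $\lambda$: for $\phi_{v^i}$ take $\beta=p_i$, while $\phi_{u^k}$ is holomorphic inside the polygon.

### Quasi-homogeneous differentials

A *quasi-homogeneous differential of degree* $d_0\ge0$ is a finite sum
$$\omega(P)=\sum_\nu c_\nu\int_{\ell_\nu}\lambda(Q)^{d_0}\,W(P,Q),\qquad c_\nu\in\mathbb C, \tag{1}$$
in which each $\ell_\nu$ is one of the following:

- **(a)** a loop along which $\lambda^{d_0}$ is single-valued (a residue at a pole is allowed);
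- **(b)** a path whose ends are zeros of $\lambda$, or also poles if $d_0=0$.

Section 4 explains why this covers the theorem of [R]. Each $\phi_B$ is of this form, with degree $d_B$.

The differential $\omega$ continues analytically across $\ell_\nu$ by pushing the contour aside, which adds a multiple of $\mathrm d(\lambda^{d_0})$ to (1). To define $t^A(\omega)$, fix a branch along each of $a_k,b_k,\gamma_i$, the same throughout $U$. Any choice will do, including the branch inside the polygon used in [R]. If $d_0=0$, then $\omega$ is meromorphic, and we move the loops off its poles. If $d_0>0$, a singularity at $P_0$ is $O(|\lambda|^{\delta-1})$ for $0<\delta<\min(d_0,1)$, hence integrable.

Put
$$r_{s^i}(\omega)=\frac{\operatorname{res}_{\infty^i}\omega}{p_i}-\frac{\operatorname{res}_{\infty^0}\omega}{p_0},\qquad r_A(\omega)=0\ \text{ for all other }A,$$
$$T_{AB}=t^A(\phi_B),\qquad r_{AB}=r_A(\phi_B),\qquad H_{AB}=\tfrac12\,(T_{A'B'}+T_{B'A'}).$$
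The matrix $r_{AB}$ is symmetric, since by (P2) its only nonzero entries are $r_{s^is^l}=1/p_0+\delta_{il}/p_i$. The matrices $T$, $r$ and $H$ do not involve $\omega$.

**Theorem (Rejeb).** *Let $\omega$ be quasi-homogeneous of degree $d_0\geq 0$, with all $\omega(P_j)\ne0$. Put*
$$\eta=\tfrac12\sum_j\omega(P_j)^2\,\mathrm d\lambda_j^2,\qquad c(x,y,z)=\eta(x\circ y,z),\qquad t^A=t^A(\omega).$$

1. *The $t^A$ are local coordinates, and $\eta=\sum_A\mathrm dt^A\,\mathrm dt^{A'}$.*
2. *The $r_A(\omega)$ are constant, and $E^A:=Et^A=(d_0+d_A)t^A+r_A(\omega)$.*
3. *The function*
$$
\begin{aligned}
F={}&\frac1{4(1+d_0)}\sum_{A,B}\frac{E^AE^B}{1+d_0+d_{A'}}\,(T_{A'B'}+T_{B'A'})\\
&-\frac1{4(1+d_0)}\sum_{A,B}\Big(\frac{2E^A}{1+d_0+d_{A'}}+t^A\Big)\,r_{A'B'}\,t^B
\end{aligned}\tag{2}
$$
*satisfies, with $\partial_A=\partial/\partial t^A$,*
$$\partial_A\partial_BF=H_{AB},\qquad \partial_A\partial_B\partial_CF=c(\partial_A,\partial_B,\partial_C),$$
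$$EF=2(1+d_0)F+\tfrac12\sum_{A,B}r_{A'B'}t^At^B .$$

*Thus $(\eta,\circ,e,E)$ is a Frobenius structure of charge $1-2d_0$, with a unit that need not be flat. The function $F$ is a prepotential, and its Hessian is independent of $\omega$.*

## 3. Proof

Put $\psi_j=\omega(P_j)/\sqrt2$ and $\psi_{Aj}=\phi_A(P_j)/\sqrt2$. Steps 1 and 2 do not use $\psi_j\neq0$, so they also apply to $\omega=\phi_B$.

### Step 1. Variation

Remove small discs around the $P_j$, and call the rest $X^\circ$. The pair $(X^\circ,\lambda)$ is the same for all points of $U$ and contains all the contours. On it we have Rauch's formula
$$\partial_jW(P,Q)=\tfrac12\,W(P,P_j)\,W(Q,P_j).\tag{3}$$

We recall the standard proof. Fix $Q$. The principal part of $W(\cdot,Q)$ at $Q$ and its $a$-periods do not vary. Near $P_k$, write $W(\cdot,Q)=\mathrm df$, with $f$ holomorphic in $x_k$ and the moduli. At fixed $\lambda$ we have $\partial_jx_k=-\delta_{jk}/(2x_j)$. So $\partial_jW(\cdot,Q)$ is holomorphic except at $P_j$, where its principal part is $\frac12W(Q,P_j)\,x_j^{-2}\mathrm dx_j$. The two sides of (3) therefore differ by a holomorphic differential with zero $a$-periods, which is zero.

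By (1) and (3), every branch of $\omega$ satisfies $\partial_j\omega=\frac12\omega(P_j)W(\cdot,P_j)$. The right side is holomorphic on $X^\circ$. Hence the singular parts of $\omega$, and in particular the $r_A(\omega)$, are constant. We may therefore differentiate under each $t^A$, the principal value included:
$$\partial_jt^A=\psi_{Aj}\psi_j,\qquad \partial_jT_{AB}=\psi_{Aj}\psi_{Bj}.\tag{4}$$

### Step 2. Dilation

The flow of $E$ at time $\log\kappa$ is $(X,\lambda)\mapsto(X,\kappa\lambda)$. Along it we hold the surface $X$ fixed, so $W$ is fixed too. The contours have prescribed projections and so move slightly on $X$. But their ends, including $P_0$, are zeros or poles of $\lambda$ and do not move. By Cauchy's theorem we may keep the original contours.

Thus each branch of $\omega$ is multiplied by $\kappa^{d_0}$, and the factor $\lambda^{d_A}$ in $t^A$ is multiplied by $\kappa^{d_A}$. The only other change is in the principal value. Since $\log z_i$ decreases by $p_i^{-1}\log\kappa$, the constant term at $\infty^i$ of a primitive of $\omega$ increases by $p_i^{-1}(\operatorname{res}_{\infty^i}\omega)\log\kappa$. Altogether,
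$$t^A\longmapsto\kappa^{d_0+d_A}\big(t^A+r_A(\omega)\log\kappa\big).$$
Differentiating at $\kappa=1$ gives
$$Et^A=(d_0+d_A)t^A+r_A(\omega),\qquad ET_{AB}=(d_A+d_B)T_{AB}+r_{AB}.\tag{5}$$
This proves part 2.

### Step 3. Translation

We claim that
$$G_{AB}:=\sum_j\psi_{Aj}\psi_{Bj}=\delta_{A'B}.\tag{6}$$
By (4), $G_{AB}=eT_{AB}$. The flow of $e$ is $(X,\lambda)\mapsto(X,\lambda+\varepsilon)$. It fixes $X$, $W$, the poles, and the parameters $x_j$.

Let $\chi$ be a fixed meromorphic differential on $X$. If $d_A>0$, then $t^A(\chi)$ is a residue or a loop integral of a single-valued form, so again we may keep the contour fixed. The derivative at $\varepsilon=0$ just replaces $\lambda^{d_A}$ by $d_A\lambda^{d_A-1}$:
$$\dot t^{i,\alpha}(\chi)=\frac1{\sqrt{p_i}}\operatorname{res}_{\infty^i}z_i^{\,p_i-\alpha}\chi,\qquad \dot v^i(\chi)=\operatorname{res}_{\infty^i}\chi,\qquad \dot u^k(\chi)=\oint_{a_k}\chi.\tag{7}$$
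All three vanish on $\chi=W(P,\cdot)$. If $d_A=0$, the integrand defining $\phi_A$ does not involve $\lambda$. Hence every $\phi_A$ is constant along the flow, and $e\psi_{Aj}=0$.

It follows that $\partial_jG_{AB}=e(\partial_jT_{AB})=e(\psi_{Aj}\psi_{Bj})=0$. Since $Ee=eE-e$, equation (5) now gives
$$0=EG_{AB}=(d_A+d_B-1)\,G_{AB}.$$
So both sides of (6) vanish unless $d_A+d_B=1$.

If $d_A+d_B=1$, we may assume by symmetry that $d_A>0$ and $d_B<1$. Then $\phi_B$ is one of the meromorphic differentials (P1)–(P3). It is constant along the flow, so $G_{AB}=eT_{AB}=\dot t^A(\phi_B)$. Substituting (P1)–(P3) into (7), the only nonzero values are
$$\dot t^{i,\alpha}(\phi_{t^{i,p_i-\alpha}})=\dot v^i(\phi_{s^i})=\dot u^k(\phi_{\rho^k})=1.$$
This proves (6).

### Step 4. Linear algebra

The matrix $\Psi=(\psi_{Aj})$ is $N\times N$. Equation (6) says that $\Psi\Psi^{\mathsf T}=J$, where $J=(\delta_{A'B})$ and $J^2=I$. Hence $\Psi$ is invertible and $\Psi^{\mathsf T}J\Psi=I$.

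By (4), the Jacobian matrix of the $t^A$ is $\Psi\operatorname{diag}(\psi_j)$. So the $t^A$ are coordinates, and
$$\sum_A\mathrm dt^A\,\mathrm dt^{A'}=\sum_j\psi_j^2\,\mathrm d\lambda_j^2=\eta,\qquad \partial_A=\sum_j\frac{\psi_{A'j}}{\psi_j}\,\partial_j .$$
This proves part 1, and in particular that $\eta$ is flat. Since $c=\sum_j\psi_j^2\,\mathrm d\lambda_j^3$, equation (4) also gives
$$\partial_CH_{AB}=\sum_j\frac{\psi_{A'j}\psi_{B'j}\psi_{C'j}}{\psi_j}=c(\partial_A,\partial_B,\partial_C).\tag{8}$$

### Step 5. Integration

Let $\mathcal L$ be the Lie derivative along $E$. For a closed one-form $\theta$, Cartan's formula reads $\mathcal L\theta=\mathrm d(\theta(E))$. So if $\mathcal L\theta=k\theta+\mathrm dq$ with a constant $k\neq0$, then
$$f=\frac{\theta(E)-q}{k}\quad\text{satisfies}\quad \mathrm df=\theta,\qquad Ef=kf+q.\tag{9}$$

First take $\theta_A=\sum_BH_{AB}\,\mathrm dt^B$, which is closed by (8). By (5) and $d_B+d_{B'}=1$,
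$$\mathcal L\theta_A=k_A\theta_A+\mathrm dq_A,\qquad k_A=1+d_0+d_{A'}>0,\qquad q_A=\sum_Br_{A'B'}t^B .$$
By (9), the function
$$F_A=\frac1{k_A}\Big(\sum_BH_{AB}E^B-q_A\Big)$$
satisfies $\partial_BF_A=H_{AB}$ and $EF_A=k_AF_A+q_A$.

Next take $\theta=\sum_AF_A\,\mathrm dt^A$, which is closed because $H$ is symmetric. Since $k_A+d_0+d_A=2(1+d_0)$ and $r$ is symmetric,
$$\mathcal L\theta=2(1+d_0)\,\theta+\mathrm dq,\qquad q=\tfrac12\sum_{A,B}r_{A'B'}t^At^B .$$
By (9), the function
$$F=\frac1{2(1+d_0)}\Big(\sum_AE^AF_A-q\Big)$$
satisfies $\partial_AF=F_A$ and $EF=2(1+d_0)F+q$. Substituting $F_A$ and $q$ gives exactly (2). Its Hessian is $H$, and its third derivatives are given by (8). This proves part 3.

### Conclusion

The field $E$ is affine in the flat coordinates, and parts 1 and 2 give $\mathcal L\eta=(1+2d_0)\eta$. The Frobenius algebra axioms and the identities $[E,e]=-e$ and $\mathcal L(\circ)=\circ$ are immediate in the coordinates $\lambda_j$. So we have a Frobenius structure of charge $1-2d_0$ with prepotential $F$.

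Finally, suppose that some $\lambda_j$ vanishes at a point of $U$. The right sides of (4) are still holomorphic there, because the contours in (1) avoid the $P_j$ and the $\psi_{Aj}$ do not depend on the base point. So $t^A$ and $T_{AB}$ continue holomorphically to $U$, and all the identities above persist. ∎

## 4. Consequences and scope

**The generalized WDVV equations.** By (8), $J\,\partial_AH$ is the matrix of multiplication by $\partial_A$. These matrices commute, and $\eta=c(e,\cdot,\cdot)$. Hence
$$(\partial_AH)\,J^{-1}(\partial_BH)=(\partial_BH)\,J^{-1}(\partial_AH),\qquad J=\sum_A(et^A)\,\partial_AH .$$
If $\omega=\phi_B$ is primary, then $et^A=G_{AB}$. So $e=\partial_{B'}$ is flat, and we recover Dubrovin's manifolds.

**The short formula.** By (4), $T_{AB}-T_{BA}$ is constant. Therefore
$$\mathcal F=\frac1{2(1+d_0)}\sum_{A,B}\frac{E^AE^B}{1+d_0+d_{A'}}\;t^{A'}(\phi_{B'})$$
differs from $F$ by a polynomial of degree at most two in the $t^A$, and is also a prepotential. This is formula (1.5) of [R].

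**The class of differentials.** The definition in [R] does not mention the ends of the contour. The theorem there, however, takes as input the first relation in (5), which [R, Proposition 4.5] establishes for a list $\mathrm{QH}(E)$. The list consists of:

- the primary differentials;
- the differentials $\operatorname{res}_{\infty^i}\lambda^{\beta/p_i}W$, for integers $\beta>p_i$;
- the third-kind differentials joining a zero of $\lambda$ to another zero or to $\infty^0$;
- the differentials $\oint_{a_k}\lambda^nW$ and $\oint_{b_k}\lambda^nW$, for integers $n\geq1$.

All of these, and their linear combinations of equal degree, have the form (1) with contours of type (a) or (b). Our constants $r_A(\omega)$ agree with those of [R]. They equal $r_{AB}$ for $\omega=\phi_B$, equal $-1/p_0$ for $A=s^i$ and a path from a zero to $\infty^0$, and vanish for the rest of the list.

Conditions (a) and (b) serve only to make the periods well defined and to prove the first relation in (5). So for any other contour whose periods satisfy that relation, the proof applies unchanged.

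Some condition on the ends is necessary. Take $\lambda=z^2+u$ on $\mathbb P^1$, with $d_0=0$ and a path joining the two points over $\lambda=1$. Then $\lambda_1=u$ and $\eta=2(1-u)^{-1}\mathrm du^2$. Hence $\mathcal L\eta=\big(2+\frac u{1-u}\big)\eta$, and $E$ is not an Euler field.
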